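\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\GT}{\widehat{GT}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{On actions of $\widehat{GT}$ on toric and elliptic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G32; Secondary 14H30, 14N20}

\begin{abstract}
The Grothendieck-Teichm\"uller group $\GT$ contains the absolute Galois group $G_\Q$ and acts on the profinite fundamental groups of the moduli spaces of curves. We show that it also acts on the fundamental group of the complement of any finite union of codimension one subgroups, either in a split torus or in a power of the Legendre family of elliptic curves. These outer actions extend those of $G_\Q$ and commute with all maps given by integer matrices. As an application, we extend the Tate module of every hyperelliptic curve over $\Q$ with rational branch points to a representation of the whole group $\GT$. The proof rests on a rigidity theorem for automorphisms that preserve the sections given by torsion points.
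\end{abstract}

\maketitle

\section{Introduction}

Let $G_\Q=\mathrm{Gal}(\overline{\Q}/\Q)$. For a variety $U$ over $\Q$ we write $\pi_1(U)$ for the \'etale fundamental group of $U_{\overline{\Q}}$, on which $G_\Q$ acts by outer automorphisms. For $X=\PP-\{0,1,\infty\}$ this action is faithful \cite{Be}, and it realizes $G_\Q$ as a subgroup of the Grothendieck-Teichm\"uller group $\GT\subset\Aut(\widehat{F}_2)$ \cite{D,I}. It is not known whether $G_\Q=\GT$. If so, every action of $G_\Q$ is an action of $\GT$. Conversely, by a theorem of Pop \cite{P}, equality would follow if the action of $\GT$ on $\pi_1(X)$ could be extended functorially to all varieties over $\Q$.

Responding to a problem of Lochak and Schneps \cite{LS}, Bleher, Chinburg and Lubotzky \cite{BCL} extended the Tate modules of certain generalized Jacobians to finite index subgroups of $\GT$. They asked which other Galois representations can be extended. As for fundamental groups, $\GT$ acts on those of the moduli spaces $M_{0,r}$ \cite{D,HS}. This was recently extended to all genera, building on \cite{HLS,NS}; see \cite{LNS} and \cite[\S II]{S}. Our goal is to go beyond moduli spaces of curves. We begin with a consequence for linear representations.

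\begin{theorem}\label{thm:hyp}
Let $Y$ be the smooth projective curve $y^2=c\prod_i(x-a_i)$ of genus $g\ge1$, where $c\in\Q^*$ and the $a_i$ are distinct rational numbers. The action of $G_\Q$ on the adelic Tate module of the Jacobian $J(Y)$ extends to a continuous action of all of $\GT$. If $\mathrm{End}(J(Y)_{\overline{\Q}})=\Z$, the resulting $\ell$-adic representations are absolutely irreducible on every open subgroup of $\GT$. This occurs for every $g$.
\end{theorem}

To state our main result, let $\mathbb{G}$ be one of the following group schemes:
\begin{enumerate}
\item[(a)] the Legendre family $\cE\to X$, given by $y^2=x(x-1)(x-t)$;
\item[(b)] the multiplicative group $\mathbb{G}_m$ over $\Q$;
\item[(c)] the fiber of $\cE$ at a point $t_0\in X(\Q)$.
\end{enumerate}
In case (a), powers of $\mathbb{G}$ are taken over $X$. A linear form $\chi$ on $\Z^n$ defines a homomorphism $\mathbb{G}^n\to\mathbb{G}$. An \emph{arrangement complement} is a variety
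$$U_L=\mathbb{G}^n-\bigcup_{\chi\in L}\ker\chi,$$
where $L$ is any finite set of non-zero forms, which need not be primitive. A \emph{morphism} of arrangement complements is a map given by an integer matrix. In case (a), an example is
$$C_m=\{(u_1,\dots,u_m)\in\cE^m:\ 2u_i\ne0,\ u_i\pm u_k\ne0\text{ for }i\neq k\}.$$
The map $q_m:C_m\to M_{0,m+4}$ given by $(0,1,\infty,t,x(u_1),\dots,x(u_m))$ is a Galois covering with group $\{\pm1\}^m$. We call a map of varieties \emph{equivariant} if the induced map on $\pi_1$ commutes with each element of $\GT$ up to conjugation.

\begin{theorem}\label{thm:main}
In each of the three cases, the outer action of $G_\Q$ on $\pi_1(U)$ extends, for every arrangement complement $U$, to a continuous outer action of $\GT$, in such a way that all morphisms are equivariant. In case \textup{(a)}, the maps $q_m$ are equivariant for the usual action of $\GT$ on $\pi_1(M_{0,m+4})$.
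\end{theorem}

Case (b) includes the regular part of a split maximal torus in a reductive group of any type. The closest earlier results we know concern arrangements that are configuration spaces, such as Enriquez's cyclotomic and elliptic versions of Drinfel'd's theory \cite{E1,E2}. In Theorem \ref{thm:main} the forms are arbitrary. By degenerating to the origin we will deduce the following.

\begin{theorem}\label{thm:free}
Let $S\subset\PP(\Q)$ have $d+1\ge3$ elements, and let $b\in\PP(\Q)-S$. The action of $G_\Q$ on $\pi_1(\PP-S,b)\cong\widehat{F}_d$ extends to a continuous homomorphism $\GT\to\Aut(\widehat{F}_d)$ that preserves the conjugacy class of each inertia group.
\end{theorem}

For $d=2$ this is an analog of Bely\u{\i}'s embedding at an ordinary base point. For every $d$, it can be composed with the representations of finite index subgroups of $\Aut(\widehat{F}_d)$ constructed in \cite{BCL}. Bely\u{\i} maps give actions of this kind for an open subgroup of $\GT$ that depends on the map; see \cite{T}.

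Here is the idea of the proof of Theorem \ref{thm:main}. An arrangement complement $U\subset\cE^n$ contains a dense family of modular curves, swept out by its torsion points. Two of them have a local monodromy element in common when they approach a cusp in the same way, and chains of such coincidences account for every loop in a fiber of $U\to X$. In \S\ref{s:rigid} we use this to show that automorphisms preserving these curves automatically commute with all morphisms, for the cofinal class of arrangements defined in \S\ref{s:arr}. In \S\ref{s:construct} we construct such automorphisms, first for $C_m$ and then by induction on $n$. For $C_m$ we compare multiplication by $N$ with an open immersion. This idea comes from Mochizuki's elliptic cuspidalization \cite{M2} and Tsujimura's combinatorial Bely\u{\i} cuspidalization \cite{T}, and we rely on two theorems from \cite{HM,M1}. Tori are treated in \S\ref{s:torus}, and the remaining statements in \S\ref{s:reps}.

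We end with what is not proved. We do not show that $G_\Q=\GT$, nor that every representation of $G_\Q$ extends to $\GT$. Pop and Topaz \cite{PT} showed that a variant of $\GT$ defined by hyperplane arrangements is equal to $G_\Q$. Theorem \ref{thm:main} shows that toric and elliptic arrangements, with the morphisms above, impose no condition beyond those defining $\GT$. Our method needs a dense family of modular curves avoiding the divisor to be removed, and we do not know how to treat a general divisor.

\section{Arrangements in powers of the Legendre family}\label{s:arr}

Until \S\ref{s:torus} we are in case (a). All fundamental groups are profinite. We use the standard facts that in $\pi_1$ of an affine hyperbolic curve, open subgroups have trivial centralizer, and a cuspidal inertia group is the normalizer of each of its open subgroups and determines its cusp.

Fix $t_0\in X(\Q)$, and put $F=\pi_1(X,t_0)\cong\widehat{F}_2$. Let $E$ be the fiber of $\cE$ at $t_0$, and let $T=\pi_1(E)$ be its adelic Tate module. We identify $E(\C)$ with $(\R/\Z)^2$ so that suitable loops $g_1,g_0\in F$ around $t=1$ and $t=0$ act by
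$$g_1(\xi,\eta)=(\xi+2\eta,\eta),\qquad g_0(\xi,\eta)=(\xi,\eta-2\xi).$$
We write points of $E^n$ in the same way, with $\xi,\eta\in(\R/\Z)^n$. An arrangement complement $U\subset\cE^n$ is a flat subbundle of the flat bundle of real tori $\cE^n(\C)\to X(\C)$. If $U_0$ is its fiber at $t_0$ and $\Delta_U=\pi_1(U_0)$, we have an exact sequence
$$1\to\Delta_U\to\pi_1(U)\to F\to1 .$$
Base points and auxiliary paths are always taken in the fiber at $t_0$. In particular, $\pi_1(\cE^n)=T^n\rtimes F$, with $F$ embedded by the zero section.

We define \emph{standard} arrangement complements by induction. The variety $X=C_0\subset\cE^0$ is standard. Suppose $V\subset\cE^{n-1}$ is standard, $b:V\to C_m$ is a morphism with $m\ge0$, and $M\ge1$. Then
\begin{equation}\label{eq:standard}
W=\{(u,v)\in V\times_X\cE:\ (b(u),Mv)\in C_{m+1}\}
\end{equation}
is standard, and so are its translates by $\mathrm{GL}_n(\Z)$. The forms of $W$ are those of $V$ together with $2Mv$ and the $Mv\pm b_i$. Each $C_m$ is standard. These are fiber-type arrangements; compare \cite{BD}.

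The map $W\to V$ is a fiber bundle whose fiber is a punctured torus. Its homotopy sequence is short exact and stays so after profinite completion, because the completed fiber group has trivial center. We call the components of $(V\times_X\cE)-W$ the \emph{cuspidal divisors} of $W$. Their inertia groups are the cuspidal inertia groups of the fiber, and the normalizer of each in $\pi_1(W)$ is the corresponding decomposition group.

\begin{lemma}\label{lem:cofinal}
Let $U_L\subset\cE^n$ with $n\geq 1$, and let $0\neq w\in\Z^n$ satisfy $\chi(w)\ne0$ for all $\chi\in L$. There is a standard $W\subset U_L$ whose forms do not vanish at $w$, and such that each component of each $\ker\chi$, $\chi\in L$, is the closure of a cuspidal divisor of $W$.
\end{lemma}

\begin{proof}
For $n=1$ take $W=\{2Mv\ne0\}$ with $M$ sufficiently divisible. For $n\ge2$, choose a primitive $e\in\Z^n$, not proportional to $w$, such that $\chi(e)\ne0$ for $\chi\in L$, and $\chi(e)\chi'(w)\ne\chi'(e)\chi(w)$ for non-proportional $\chi,\chi'\in L$. Let $M>0$ be a common multiple of the $\chi(e)$, and let $\chi_1,\dots,\chi_m$ be the distinct forms $M\chi/\chi(e)$. Their values at $w$ are distinct and non-zero.

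Choose a form $v$ with $v(e)=1$ and $v(w)$ large. Then $b_i=Mv-\chi_i$ is a form on $\Z^n/\Z e$, and none of $2b_i$, $b_i\pm b_k$ ($i\neq k$), $2Mv$, $Mv\pm b_i$ vanishes at $w$. By induction there is a standard $V\subset\cE^{n-1}$, whose forms do not vanish at the image of $w$, which $b=(b_i)$ maps to $C_m$. Define $W$ by (\ref{eq:standard}).
\end{proof}

Let $F(N)$ be the kernel of $F\to\mathrm{GL}(T/NT)$. An $N$-torsion point $z\in U_0$ extends to a section of $U$ over the covering of $X$ defined by $F(N)$. Together with a path in $U_0$ from the base point to $z$, it gives a homomorphism $s:F(N)\to\pi_1(U)$. We call the $\Delta_U$-conjugates of $s$ the \emph{torsion sections} of level $N$ at $z$. The image of a torsion section in $T^n\rtimes F$ has the form
\begin{equation}\label{eq:section}
g\mapsto(\widetilde z-g\widetilde z,\ g),
\end{equation}
where $\widetilde z\in T^n\otimes\Q$ lifts $z\in(T^n\otimes\Q)/T^n$. Since $F(N)$ fixes no non-zero vector in $T\otimes\Q$, this image determines $\widetilde z$, and hence $z$.

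Suppose $\alpha\in\Aut(F)$ and $A\in\mathrm{GL}(T)$ satisfy $A(gv)=\alpha(g)Av$, so that $(A,\alpha)$ is an automorphism of each $T^n\rtimes F$. We call an automorphism $\beta$ of $\pi_1(U)$ \emph{admissible} for $(A,\alpha)$ if
\begin{enumerate}
\item[i.] $\beta$ induces $(A,\alpha)$ on $T^n\rtimes F$, up to conjugation by an element of $T^n$;
\item[ii.] $\beta s\alpha^{-1}$ is a torsion section whenever $s$ is.
\end{enumerate}
By (\ref{eq:section}), if $s$ is at $z$ then $\beta s\alpha^{-1}$ is at $Az$. Composites and inverses of admissible automorphisms are therefore admissible, for the corresponding pairs.

\section{Rigidity of admissible automorphisms}\label{s:rigid}

In this section we prove the following result.

\begin{theorem}\label{thm:rigid}
Let $\phi:V\to U$ be a morphism with $U$ standard. If $\beta_V$ and $\beta_U$ are admissible for the same pair, then $\beta_U\phi_*$ and $\phi_*\beta_V$ are conjugate by an element of $\Delta_U$. In particular, $\beta_U$ is determined by the pair up to conjugation by $\Delta_U$.
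\end{theorem}

We first need a lemma on punctured tori. It is of a familiar kind (compare \cite{HM}), and we include a proof.

\begin{lemma}\label{lem:twist}
Let $S\subset E$ be a non-empty finite set of torsion points, let $y\notin S$ be a torsion point, and let $k>0$ annihilate $S\cup\{y\}$. Let $R$ be the complement of $S$ in a thin annulus around the circle $\eta=\eta(y)$.
\begin{enumerate}
\item[i.] The group $\pi_1(R,y)$ embeds in $\pi_1(E-S,y)$ as the subgroup fixed by $g_1^k$.
\item[ii.] A cuspidal inertia group of $\pi_1(E-S,y)$ that lies in $\pi_1(R,y)$ is an inertia group in $\pi_1(R,y)$ of a point of $S$ on this circle.
\end{enumerate}
The same holds with $g_0$ and $\xi$ in place of $g_1$ and $\eta$.
\end{lemma}

\begin{proof}
The subsurface $R$ is incompressible, so injectivity follows from M.~Hall's theorem that a finitely generated subgroup of a free group is a free factor of a finite index subgroup. The shear $g_1^k$ clearly fixes $\pi_1(R,y)$.

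The horizontal circles $\eta=\text{const}$ through the points of $S\cup\{y\}$ cut $E$ into annuli. Relative to $S\cup\{y\}$, the map $g_1^k$ is isotopic to a product of non-zero powers, all of the same sign, of the Dehn twists about the cores of these annuli. We may widen $R$ until it reaches the neighboring cores.

Suppose $h\notin\pi_1(R,y)$ is fixed by $g_1^k$. Choose a finite Galois covering $Y\to E-S$ in which a lift of $h$ runs from a point $y_1$ in a component $R_1$ of the preimage of $R$ to a point $y_2\notin R_1$. Let $c$ range over the components of the preimages of the cores, oriented by $\xi$. A power of $g_1^k$ lifts to a product of the twists about the $c$, with exponents $n_c$ that we may take to be positive. This product fixes the class $[h]\in H_1(Y,\{y_1,y_2\};\widehat{\Z})$. If $i_c\in\widehat{\Z}$ is the intersection number of $[h]$ with $c$, we obtain
\begin{equation}\label{eq:PL}
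\sum_c n_c\,i_c\,[c]=0\quad\text{in }H_1(Y;\widehat{\Z}).
\end{equation}
On the other hand, $[h]$ has intersection number $\pm1$ with the oriented boundary of $R_1$.

Suppose the circle through $y$ meets $S$. Then each annulus is crossed by an arc joining punctures. For every $c$, a lift of such an arc meets $c$ once and meets no other lifted core. Pairing it with (\ref{eq:PL}) gives $i_c=0$ for all $c$, a contradiction.

Suppose instead that this circle misses $S$. Then $R_1$ is an annulus bounded by two curves $c\neq c'$, and $i_c-i_{c'}=\pm1$. There is an arc joining punctures that crosses $c$ and $c'$ once each, in the same direction, and crosses no other lifted core. Thus $n_ci_c+n_{c'}i_{c'}=0$, and $(n_c+n_{c'})\,i_c=\pm n_{c'}$. This is impossible in $\widehat{\Z}$ because $0<n_{c'}<n_c+n_{c'}$. This proves (i).

Suppose (ii) fails for an inertia group $I\subset\pi_1(R,y)$. By compactness, there is a finite Galois covering $Y$ in which the puncture $p$ determined by $I$ is not a puncture of the component $R_1$ determined by $\pi_1(R,y)$. We may assume that $Y$ dominates multiplication by $2$ on $E$. Then a horizontal arc leaving $p$ ends at a different puncture, and it misses $R_1$. It meets a small loop around $p$ once. But the class of that loop comes from $H_1(R_1;\widehat{\Z})$, a contradiction.
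\end{proof}

\begin{corollary}\label{cor:central}
Let $U=U_L\subset\cE^n$ be standard, and let $s$ be a torsion section of level $N$ at $z=(\xi,\eta)$.
\begin{enumerate}
\item[i.] The image of $s$ has trivial centralizer in $\Delta_U$.
\item[ii.] If $\chi(\eta)\ne0$ for all $\chi\in L$, the centralizer of $s(g_1^N)$ in $\Delta_U$ maps injectively to $T^n$. The same holds with $g_0$ and $\xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may take $z$ as base point, so that $s(g)$ acts on $\Delta_U$ through the linear action of $g$ on $U_0$. Let $h\in\Delta_U$ be in the centralizer, and in case (ii) suppose that $h$ dies in $T^n$. By induction along (\ref{eq:standard}), $h$ lies in the fiber group $\pi_1(E-S,y)$, where $y$ is the last coordinate of $z$.

In case (ii), the horizontal circle through $y$ misses $S$. By Lemma \ref{lem:twist}, $h$ is a profinite power of this circle, so $h=1$.

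In case (i), $h$ lies both in $\pi_1(R,y)$ and in the analogous group for the vertical circle. Fill in the points of $S$ that are not on the horizontal circle through $y$. Then $\pi_1(R,y)$ still injects, while $h$ becomes a profinite power of the vertical circle. Its image in $T$ is horizontal, so the exponent is zero and $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $U\subset\cE^n$, and put $\psi=\beta_U^{-1}\phi_*\beta_V$. Since $A$ commutes with integer matrices, we may conjugate $\psi$ by an element of $\Delta_U$ so that $\psi$ and $\phi_*$ induce the same map to $T^n\rtimes F$. For a torsion section $s$ of $V$, both $\psi s$ and $\phi_*s$ are torsion sections, and by (\ref{eq:section}) they are at the same point. Hence
$$\psi s=c_s\,(\phi_*s)\,c_s^{-1}$$
for some $c_s\in\Delta_U$. By Corollary \ref{cor:central}(i), $c_s$ is unique and does not change when the level is increased. Its image in $T^n$ is fixed by some $F(N)$, so it is zero.

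Call a torsion point $(\xi,\eta)$ \emph{generic} if $\chi(\xi)\ne0$ and $\chi(\eta)\ne0$ whenever $\chi$ is a form of $V$ or the pullback of a form of $U$. These forms are non-zero, so the generic points form a product $G\times G$ with $G$ dense. Take a generic point as base point of $V_0$.

A path $\gamma$ in $V_0$ from the base point to a generic point defines a torsion section $s_\gamma$. Let $\gamma'$ be $\gamma$ followed by a path, along which $\eta$ is constant, to another generic point. For sufficiently divisible $N$, the map $g_1^N$ fixes this last path pointwise, so $s_\gamma(g_1^N)=s_{\gamma'}(g_1^N)$. Therefore $c_{s_\gamma}^{-1}c_{s_{\gamma'}}$ centralizes $\phi_*s_\gamma(g_1^N)$. Corollary \ref{cor:central}(ii) gives $c_{s_\gamma}=c_{s_{\gamma'}}$. The same argument with $g_0$ applies to paths along which $\xi$ is constant.

Every topological loop $h$ in $V_0$ is homotopic to a staircase made of paths of these two kinds, with generic corners. If $s$ is the torsion section at the base point, it follows that $c_{hsh^{-1}}=c_s$. Conjugate $\psi$ so that $c_s=1$. Then $\phi_*(h)^{-1}\psi(h)$ centralizes the image of $\phi_*s$, so it is trivial. By continuity, $\psi=\phi_*$ on the normal subgroup $O=\Delta_V\cdot s(F(N))$. Finally, for any $g\in\pi_1(V)$, the element $\phi_*(g)^{-1}\psi(g)\in\Delta_U$ centralizes $\phi_*(O)$, so it too is trivial.
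\end{proof}

\section{A construction of admissible automorphisms}\label{s:construct}

Put $\Gamma_r=\pi_1(M_{0,r})$, so that $\Gamma_4=F$. Let $\lambda:\GT\to\widehat{\Z}^*$ be the usual extension of the cyclotomic character. Let $Z=\PP-\{0,1,\infty,t_0\}$, and let $Z_m$ be the space of $m$ distinct ordered points in $Z$. Thus $\pi_1(Z_m)$ is the kernel of $\Gamma_{m+4}\to F$. We use three known results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item[i.] \textup{(\cite{D,IM,HS})} The group $\GT$ acts continuously by automorphisms on each $\Gamma_r$. The resulting outer actions extend those of $G_\Q$, and they are compatible with permuting and forgetting marked points. An element $\sigma$ sends the Dehn twist around any two marked points to a conjugate of its $\lambda(\sigma)$-th power.
\item[ii.] \textup{(\cite[Theorem D]{HM})} An outer automorphism of $\pi_1(Z)$ that permutes the cuspidal inertia groups and commutes with the outer action of $\Gamma_4$ comes from the Klein four-group of automorphisms of $Z$. In particular, it is trivial if it fixes a cusp.
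\item[iii.] \textup{(\cite[Theorem A]{M1})} Suppose an automorphism of $\pi_1(Z_m)$ preserves the kernel of every projection to a subset of the coordinates, and permutes the cuspidal inertia groups of the fiber of $Z_k\to Z_{k-1}$ for each $k\le m$. If it induces an inner automorphism of $\pi_1(Z_1)$, then it is inner.
\end{enumerate}
\end{theorem}

Consider the automorphisms of $\Gamma_5$ whose outer class lies in $\GT$. By (i) they act on the abelianization through $\lambda$, so they preserve the index two subgroup $\pi_1(C_1)$. They also preserve $\Delta_{C_1}$. Let $\cG$ be the group of these automorphisms modulo conjugation by $\Delta_{C_1}$. We have an exact sequence
\begin{equation}\label{eq:G}
1\to F\times\{\pm1\}\to\cG\to\GT\to1 .
\end{equation}
Fix an inertia group $I_0\subset\Gamma_5$ of the section $x=\infty$. Since $\pi_1(Z)=\Delta_{C_1}I_0$, each element of $\cG$ has a representative $\beta_1$ with $\beta_1(I_0)=I_0$. It permutes the cuspidal inertia groups of $C_1$, so it acts on $\pi_1(\cE)=T\rtimes F$. We take the subgroup $F$ here to be the image of the normalizer of $I_0$ in $\pi_1(C_1)$, which is the zero section. Then $\beta_1$ induces a pair $(A,\alpha)$, and this pair depends only on the element of $\cG$.

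\begin{theorem}\label{thm:exist}
For each element of $\cG$ and each standard $W$, the group $\pi_1(W)$ has an automorphism that is admissible for $(A,\alpha)$. It permutes the inertia groups of the cuspidal divisors. For $W=C_m$, it is the restriction of an automorphism of $\Gamma_{m+4}$ that represents the corresponding element of $\GT$.
\end{theorem}

\begin{proof}
We first treat $C_m$. Keeping one of the last $m$ points gives $m$ maps $\Gamma_{m+4}\to\Gamma_5$. Together they map $\Gamma_{m+4}$ onto the $m$-fold fiber product of $\Gamma_5$ over $F$. By Theorem \ref{thm:known}(i), and since $F$ has trivial center, the given element of $\GT$ has a representative $\beta\in\Aut(\Gamma_{m+4})$ that induces $\beta_1$ on every factor. It preserves $\pi_1(C_m)$, permutes the inertia groups of the components of $\cE^m-C_m$, and induces $(A,\alpha)$ on $T^m\rtimes F$. We must show that it preserves the torsion sections of each level $N$.

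\emph{Step 1: a second automorphism.} Let $C'=[N]^{-1}(C_m)$. There are two maps $C'\to C_m$, the covering $[N]$ and the inclusion $j$. The first identifies $\pi_1(C')$ with the inverse image $H=H_m\subset\pi_1(C_m)$ of $NT^m\rtimes F$. It identifies $\pi_1(C'/\{\pm1\}^m)$ with the group $H^+$ of elements of $\Gamma_{m+4}$ whose $m$ images lie in $H_1I_0$. Both groups are preserved by $\beta$.

We claim that $\beta$ preserves the kernel of the surjection $j_*:H^+\to\Gamma_{m+4}$. This kernel is generated by the inertia groups of those components of $\cE^m-C'$ that meet $C_m$. As $[N]$ is \'etale on $\cE^m$, the inertia groups of all the components of $\cE^m-C'$ are exactly the inertia groups $I\subset\pi_1(C_m)$ of the components of $\cE^m-C_m$.

Let $I$ belong to a component of $\ker\chi$, where $\chi=2u_i$ or $\chi=u_i\pm u_k$ with $i<k$. This component is cuspidal for the projection that forgets $u_i$, so the normalizer $D$ of $I$ in $\pi_1(C_m)$ is its decomposition group. The image of $D\cap\Delta_{C_m}$ in $T^m$ is the kernel of $\chi$, and this determines $\chi$. Moreover, $\chi$ maps $D$ onto a conjugate $vFv^{-1}$ of the zero section, for a unique $v\in T$. By (\ref{eq:section}), the values of $\chi$ on the corresponding component of $\cE^m-C'$ form the torsion multisection through $v/N$. So that component meets $C_m$ if and only if $v\notin NT$. Passing from $I$ to $\beta(I)$ keeps $\chi$ and replaces $v$ by $Av$. This proves the claim.

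Hence $\beta|_{H^+}$ induces, through $j_*$, an automorphism $\beta'$ of $\Gamma_{m+4}$. It preserves $\pi_1(C_m)$, and it induces $\alpha$ on $F$ and $A$ on $T^m$.

\emph{Step 2: $\beta$ and $\beta'$ are conjugate.} Put $\theta=\beta^{-1}\beta'$. It induces the identity on $F$. The construction of $\beta'$ commutes with omitting coordinates. The cuspidal inertia groups of the fiber of $Z_k\to Z_{k-1}$ are the non-trivial images under $j_*$ of the corresponding groups for the covering, so $\beta'$ permutes them. Thus $\theta$ satisfies the first two hypotheses of Theorem \ref{thm:known}(iii).

When $m=1$, the automorphism $\beta'$ preserves $j_*(I_0)$, which is an inertia group at $x=\infty$. So $\theta$ is inner on $\pi_1(Z)$ by Theorem \ref{thm:known}(ii). By part (iii), $\theta$ is inner on $\pi_1(Z_m)$ for every $m$. Since $\pi_1(Z_m)$ has trivial center, $\theta$ is conjugation on all of $\Gamma_{m+4}$ by an element of $\pi_1(Z_m)$. This element acts on $T^m$ through its image in $\{\pm1\}^m$, while $\theta$ acts trivially on $T^m$. So it lies in $\Delta_{C_m}$.

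\emph{Step 3: torsion sections.} Put $P_0=F$. Given $P_{k-1}\subset\pi_1(C_{k-1})$, let $P_k$ be the normalizer of an inertia group of $u_k=0$ in the inverse image of $P_{k-1}$ in $\pi_1(C_k)$. The groups $P=P_m$ obtained in this way form one $\Delta_{C_m}$-conjugacy class, and $\beta$ permutes them. They are the images of the fundamental group of
$$\Omega=\{0<|u_m|<\dots<|u_1|<\epsilon\}\subset C_m(\C).$$
Here $|\cdot|$ is the flat distance to the origin, and $\epsilon$ is a small positive function on $X(\C)$.

Each component of $[N]^{-1}(\Omega)$ lies in a thin tube around an $N$-torsion multisection of $\cE^m$. If the multisection lies in $C_m$, then so does the tube, which retracts onto it. Thus each $P$ determines an $N$-torsion point $z$, which can be read from the image of $j_*(P\cap H)$ in $T^m\rtimes F$. If $z\in C_m$, the part of $j_*(P\cap H)$ over $F(N)$ is the image of a torsion section at $z$. All torsion sections of level $N$ arise in this way. Now
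$$\beta'(j_*(P\cap H))=j_*(\beta(P)\cap H).$$
This group belongs to the point $Az$, which is in $C_m$ when $z$ is. So $\beta'$ preserves the torsion sections of level $N$. By Step 2, so does $\beta$.

\emph{Step 4: induction.} Let $W$ be as in (\ref{eq:standard}), and let $\beta_V$ be admissible. First suppose $M=1$. Then $W\to V$ is the pullback of $C_{m+1}\to C_m$ by $b$, so
$$\pi_1(W)=\pi_1(V)\times_{\pi_1(C_m)}\pi_1(C_{m+1}).$$
By Theorem \ref{thm:rigid}, after conjugating by an element of $\Delta_{C_{m+1}}$, the automorphism constructed above for $C_{m+1}$ induces an automorphism $\beta$ of $\pi_1(C_m)$ with $\beta b_*=b_*\beta_V$. We obtain an automorphism of the fiber product. It satisfies condition (i) for admissibility and permutes the cuspidal inertia groups.

For condition (ii), it suffices to show that a homomorphism $F(N)\to\pi_1(W)$ is a torsion section if both its projections are. The projections are at points $u$ and $(b(u),v)$. After conjugation by $\Delta_W$, the first agrees with the projection of a torsion section $s$ at $(u,v)$. The second is then conjugate to the other projection of $s$ by some $h\in\Delta_{C_{m+1}}$. The image of $h$ in $\Delta_{C_m}$ centralizes a torsion section, so it is trivial by Corollary \ref{cor:central}(i). Hence $(1,h)\in\Delta_W$, as required.

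For general $M$, the map $(u,v)\mapsto(u,Mv)$ makes $W$ a covering of the variety $W_1$ just considered. The group $\pi_1(W)$ is the inverse image of $(T^{n-1}\times MT)\rtimes F$. Choose an admissible automorphism of $\pi_1(W_1)$ that induces exactly $(A,\alpha)$ on $T^n\rtimes F$. It preserves $\pi_1(W)$. Its restriction is admissible, because a torsion section of $W_1$ with image in $\pi_1(W)$ lifts to a torsion section of $W$. The cuspidal inertia groups of $W$ and $W_1$ are the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case \textup{(a)}]
By Theorems \ref{thm:rigid} and \ref{thm:exist}, for standard $W$ we have a homomorphism
$$\cG\to\Aut(\pi_1(W))/\Delta_W,$$
and these homomorphisms commute with all morphisms between standard varieties. They are continuous because their graphs are closed, the torsion sections of a given level being a compact set.

Now let $U=U_L$ be arbitrary. By Lemma \ref{lem:cofinal}, choose a standard $W\subset U$. Then choose a standard $W'\subset W$ such that every component of $\cE^n-W$ is the closure of a cuspidal divisor of $W'$, and such that each $\chi\in L$ maps $W'$ to $C_1$. The kernel $K_\chi$ of
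$$\pi_1(W')\xrightarrow{\ \chi_*\ }\pi_1(C_1)\to\pi_1(\cE-\{0\})$$
is preserved by $\cG$. A cuspidal inertia group of $W'$ lies in $K_\chi$ exactly when its divisor is not contained in $\ker\chi$. Therefore:
\begin{itemize}
\item[$(*)$] the kernel of $\pi_1(W)\to\pi_1(U)$ is generated by the images of the cuspidal inertia groups of $W'$ that lie in every $K_\chi$.
\end{itemize}
So this kernel is preserved, and $\cG$ acts on $\pi_1(U)$ modulo $\Delta_U$. The action does not depend on $W$, since any two choices contain a third.

Let $\phi:V\to U$ be a morphism. If its matrix is zero, then $U=\cE^n$, and $\phi$ commutes with $\cG$ by condition (i) for admissibility. Otherwise the image of the matrix contains a non-zero vector $w$ at which no form of $U$ vanishes. Choose $W\subset U$ as in Lemma \ref{lem:cofinal} for this $w$. Then $\phi^{-1}(W)$ is an arrangement complement, and it contains a standard $V'$. The map $V'\to W$ commutes with $\cG$. Since $\pi_1(V')\to\pi_1(V)$ is onto, so does $\phi$.

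The point $t_0$ and the zero section are rational, and $G_\Q$ permutes the torsion points. So $G_\Q$ acts on each $\pi_1(W)$, modulo $\Delta_W$, by admissible automorphisms. For $C_1$ this gives a homomorphism $G_\Q\to\cG$. By the uniqueness in Theorem \ref{thm:rigid}, all our actions of $\cG$ extend those of $G_\Q$.

The subgroup $F$ in (\ref{eq:G}) acts by inner automorphisms. The quotient $\cG/F$ is an extension of $\GT$ by $\{\pm1\}$, which splits because $\GT$ acts on $\Gamma_5$ by automorphisms. On $G_\Q$, a splitting differs from $G_\Q\to\cG/F$ by a quadratic character. This character factors through $\lambda$, by the Kronecker-Weber theorem. We twist the splitting by it and obtain the required outer actions of $\GT$. The maps $q_m$ are equivariant by Theorem \ref{thm:exist}.
\end{proof}

\section{The case of the multiplicative group}\label{s:torus}

We now prove Theorem \ref{thm:main} in case (b). The smooth locus of the fiber $y^2=x(x-1)^2$ at $t=1$ is a split torus $\mathbb{G}_m$. Given $U=U_L\subset\cE^n$, let $U^\times\subset\mathbb{G}_m^n$ be defined by the same forms. It is a divisor over $t=1$ in a smooth partial compactification of $U$ over $\Q$.

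Write $\mathbb{G}_m^n(\C)=(\R/\Z)^n\times\R^n$ with coordinates $(\xi,\eta)$. Since $U^\times(\C)$ is invariant under positive scaling of $\eta$, it is homotopy equivalent to its part where $\eta$ is small. The Tate uniformization identifies this with the part of $U_0$ where $\eta$ is small. Take an $N$-torsion point $z=(\xi,0)\in U_0$ as base point, and let
$$\kappa:\pi_1(U^\times)\to\Delta_U$$
be the resulting map. The lift of $g_1$ along the torsion multisection through $z$ generates an inertia group $J$ of the divisor $U^\times$, and $J$ centralizes the image of $\kappa$. Another such point $z$ gives a $\Delta_U$-conjugate of $J$.

\begin{lemma}\label{lem:toric}
If $W$ is standard, then $\kappa$ identifies $\pi_1(W^\times)$ with the centralizer of $J^N$ in $\Delta_W$. The normalizer of $J^N$ in $\pi_1(W)$ is $J\times\pi_1(W^\times)$. The cuspidal inertia groups of the fibration $W^\times\to V^\times$ are those of $W\to V$ that lie in $\pi_1(W^\times)$.
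\end{lemma}

\begin{proof}
The map $\kappa$ is compatible with the homotopy sequences of the two fibrations. On fibers it is the inclusion $\pi_1(R,y)\to\pi_1(E-S,y)$ of Lemma \ref{lem:twist}. That lemma gives the last assertion, and it gives the first by induction. The second follows because the normalizer of $\overline{\langle g_1^N\rangle}$ in $F$ is $\overline{\langle g_1\rangle}$.
\end{proof}

Let $W$ be standard, and let $\beta$ be an admissible automorphism representing $\sigma\in\GT$. After an inner automorphism, we may assume that $\alpha(g_1)=g_1^{\lambda(\sigma)}$. Then $A$ preserves the line in $T$ fixed by $g_1$, so $Az$ again has $\eta=0$. Hence $\beta(J^N)$ is conjugate to $J^N$, and we may assume that $\beta(J^N)=J^N$. By Lemma \ref{lem:toric}, $\beta$ restricts to an automorphism of $\pi_1(W^\times)$ whose outer class depends only on $\sigma$. This defines a continuous outer action of $\GT$ that permutes the cuspidal inertia groups.

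The action extends that of $G_\Q$. Indeed, the arithmetic decomposition group of the divisor $W^\times$ normalizes $J$, and it acts on $\pi_1(W^\times)$ through the arithmetic fundamental group of $W^\times$; see \cite{GM}.

Let $\phi:W'\to W$ be a morphism of standard varieties. With compatible base points and a common $N$, the map $\phi_*$ carries the inertia group $J'$ of $W'^\times$ onto $J$. If $\beta'$ and $\beta$ are chosen as above, an element conjugating $\beta\phi_*$ to $\phi_*\beta'$ normalizes $J^N$. By Lemma \ref{lem:toric}, the map $W'^\times\to W^\times$ is equivariant.

For an arbitrary $U$, choose $W'\subset W\subset U$ as in \S\ref{s:construct}. Statement $(*)$ remains true for $W'^\times\subset W^\times\subset U^\times$, with the same groups $K_\chi$. So the action descends to $\pi_1(U^\times)$. Independence of $W$ and equivariance of arbitrary morphisms follow from Lemma \ref{lem:cofinal} exactly as before. This proves case (b).

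\section{Galois representations}\label{s:reps}

If a finitely generated profinite group $\Pi$ with trivial center has an outer action of $\GT$, let
$$1\to\Pi\to\widetilde{\Pi}\to\GT\to1$$
be the pullback of $\Aut(\Pi)\to\mathrm{Out}(\Pi)$. For the fundamental groups used below, its restriction to $G_\Q$ is the arithmetic fundamental group. We will prove the following result, which implies the remaining statements of the introduction.

\begin{theorem}\label{thm:section}
For every $r\geq 4$ and $a\in M_{0,r}(\Q)$, the section $G_\Q\to\widetilde{\Gamma}_r$ defined by $a$ extends to a continuous section $\GT\to\widetilde{\Gamma}_r$.
\end{theorem}

\begin{proof}
Represent $a$ by distinct integers $a_1,\dots,a_r$, and let $(P,Q)$ be coordinates on $\cE^2$. By Lemma \ref{lem:cofinal}, there is a standard $W\subset\cE^2$ on which $2Q\ne0$, which is mapped to $C_r$ by $(P+a_iQ)_i$, and for which $D=\{Q=0\}$ is cuspidal. Consider the equivariant maps
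$$\Phi:\ W\to C_r\xrightarrow{\ q_r\ }M_{0,r+4}\to M_{0,r},$$
where the last one forgets the first four points.

Each of the three maps induces a homomorphism $h:\Pi\to\Pi'$ whose image has trivial centralizer. For the first map this follows from Corollary \ref{cor:central}(i), since $F$ has trivial center. For the others the image is open. Hence $h$ extends uniquely to a homomorphism $\widetilde{\Pi}\to\widetilde{\Pi}'$ over $\GT$. It sends a representative $\beta$ of $\sigma$ to the unique representative $\beta'$ of $\sigma$ with $\beta'h=h\beta$. By uniqueness, over $G_\Q$ this is the map of arithmetic fundamental groups.

In a local uniformization near a point of $D$ with $2P\ne0$, we have
$$x(P+a_iQ)=x(P)+a_i\,x'(P)\,Q+O(Q^2),\qquad x'(P)\ne0 .$$
So $\Phi$ extends across a dense open subset of $D$, on which it is constant with value $a$. In particular, $\Phi_*$ kills the geometric decomposition group of $D$.

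The inertia groups of $D$ are the cuspidal inertia groups that survive under $Q_*:\pi_1(W)\to\pi_1(\cE-\{0\})$. So $\GT$ preserves their conjugacy class. The normalizer of one of them in $\widetilde{\pi_1(W)}$ therefore maps onto $\GT$, with kernel the geometric decomposition group. Its map to $\widetilde{\Gamma}_r$ thus factors through a section $\GT\to\widetilde{\Gamma}_r$. Over $G_\Q$ the normalizer is the arithmetic decomposition group of $D$, so we recover the section defined by $a$, up to conjugation by $\Gamma_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case \textup{(c)}]
Let $\cG^+\subset\cG$ be the inverse image of the splitting $\GT\to\cG/F$ chosen in \S\ref{s:construct}. Its action on $F$ identifies it with $\widetilde{\Gamma}_4$. Theorem \ref{thm:section} for the point $t_0$ gives a homomorphism $\GT\to\cG^+$ extending $G_\Q\to\cG$. Since $\cG$ acts functorially on $\pi_1(U)$ modulo conjugation by $\Delta_U$, we obtain the required outer actions on $\Delta_U=\pi_1(U_0)$.
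\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Apply Theorem \ref{thm:section} to the point $(S,b)$ of $M_{0,d+2}$. The group $\pi_1(\PP-S,b)$ is the kernel of $\Gamma_{d+2}\to\Gamma_{d+1}$, which is normal in $\widetilde{\Gamma}_{d+2}$. Let $\GT$ act on it by conjugation through the section. By Theorem \ref{thm:known}(i), each inertia group is sent to a $\Gamma_{d+2}$-conjugate of itself. Such a conjugate is an inertia group of the same point of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $S$ be the branch locus of $Y\to\PP$, and choose a rational point $b\notin S$. Let $Y'$ be the quadratic twist of $Y$ that has a rational point over $b$. The action in Theorem \ref{thm:free} preserves the index two subgroup defining $Y'$ and permutes its inertia groups. So $\GT$ acts on $\pi_1(Y')^{\mathrm{ab}}$, which is the adelic Tate module of $J(Y')$, extending the action of $G_\Q$. The Tate module of $J(Y)$ differs from this by a quadratic character, which extends to $\GT$ through $\lambda$.

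If $\mathrm{End}(J(Y)_{\overline{\Q}})=\Z$, then by Faltings' theorem \cite{F} each $\ell$-adic representation is semisimple with commutant $\Q_\ell$ on every open subgroup of $G_\Q$. It is therefore absolutely irreducible on every open subgroup of $\GT$. Finally, the generic hyperelliptic Jacobian of genus $g$ has geometric endomorphism ring $\Z$. By \cite[\S1]{N}, this ring is unchanged for suitable rational specializations of the $a_i$.
\end{proof}

\end{document}
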